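\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\Kone}{\mathfrak{K}_1}
\newcommand{\Ktwo}{\mathfrak{K}_2}
\newcommand{\tK}{\tilde{\mathfrak{K}}_1}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A scalar approach to generalized fractional Moore--Gibson--Thompson
equations: Well-posedness and singular limits without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
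\maketitle

\begin{abstract}
Sound waves in thermally relaxing media with memory are described by
Moore--Gibson--Thompson equations whose leading kernel is a measure. Meliani
proved that these equations are well-posed and found two rates for their
convergence to a second-order model as the relaxation time vanishes. We give a
shorter, elementary proof. Well-posedness is reduced to a scalar Volterra
equation and one energy identity. One rate is read off from an exact formula for
the error, and the other follows from it by interpolation. The resolvent of the
leading kernel need only be integrable, and both rates are obtained for all the
Compte--Metzler models. One clause of the original well-posedness theorem, on the
dependence of a constant on the final time in a borderline case, is shown to fail
for general kernels and is proved in corrected form.
\end{abstract}

\section{Introduction}\label{sec:intro}

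When the heat flux in a fluid responds to temperature changes with a delay, the
acoustic potential obeys an equation of order higher than two in time. We are
concerned with the family
\begin{equation}\label{eq:main}
 \tau^a(\Kone*\psi_{tt})_t+\aaa\psi_{tt}-c^2\tau^a\Kone*\Delta\psi_t
 -c^2\bbb\Delta\psi-\delta\tau_\theta^b\,\Ktwo*\Delta\psi_{tt}=f,
\end{equation}
in which $\tau$ is the relaxation time, $*$ is convolution in time, and $\Kone$
is a measure. For $\Kone=\delta_0$ and $\Ktwo=1$ this is the
Moore--Gibson--Thompson (MGT) equation; see \cite{KLM} for its well-posedness,
\cite{BCL,ChenIkehata} for its limit as $\tau\searrow0$, and \cite{Survey} for a
recent survey. The fractional versions were derived in \cite{KN22}, and
singular limits of their nonlinear counterparts are studied in \cite{KN23,N23}.

The general linear theory is due to Meliani \cite{Meliani}, whose results we cite
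in the numbering of the arXiv version. It consists of three theorems for data of
finite energy. The first gives well-posedness, with a $\tau$-uniform bound if
$\aaa>\bbb$. The second and third give the rates
\begin{equation}\label{eq:rates}
 \|\psi^{(\tau)}-\psi^{(0)}\|_{L^\infty(0,T;L^2)}=O(\tau^{a/2}),\qquad
 \|1*(\psi^{(\tau)}-\psi^{(0)})\|_{L^\infty(0,T;L^2)}=O(\tau^{a}),
\end{equation}
where $\psi^{(0)}$ solves \eqref{eq:main} with $\tau=0$. The proof first develops
a compactness theory for spaces defined by convolution derivatives. It then
passes to weak limits twice, in a Galerkin scheme and in $\tau$. Four further
arguments with specially built test functions give uniqueness for the two
equations and the two rates. We know of no other proof in this generality.

Here we prove the three theorems without any of these steps. The argument has
three parts.
\begin{enumerate}
\item Each coefficient of $\psi$ in the Dirichlet eigenbasis solves a scalar
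 Volterra equation of the second kind. This gives uniqueness at once, for
 $\tau>0$ and for $\tau=0$.
\item One scalar energy identity covers all parameter regimes and makes the
 eigenfunction series converge uniformly in time. This gives existence.
\item Convolving the error equation with the fundamental solution of the limit
 equation displays $1*(\psi^{(\tau)}-\psi^{(0)})$ as $\tau^a$ times a bounded
 quantity. This is the second rate in \eqref{eq:rates}. The first follows from
 it by Landau's interpolation argument \cite{Landau}.
\end{enumerate}

Several ingredients have a history. Eigenfunction expansions are standard for
time-fractional equations \cite{SY}, and frequency-wise error estimates for the
integer-order MGT equation appear in \cite{ChenIkehata,ChenGong}. The link between
MGT and Volterra equations is exploited in \cite{DP,BP,KN22}. Our multiplier
$(\tau^a\Kone*\psi_t+\gamma\psi)_t$ is the classical one \cite{KLM} in the nonlocal
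form used in \cite{Meliani}, where it enters three separate computations.
Recovering $\psi$ from $\tau^a\Kone*\psi_t+\aaa\psi$ by a resolvent also follows
\cite{KN22,Meliani}. What we add is the reduction of the whole theory to one
scalar estimate and the derivation of the rates from it.

Our statements differ from the three original theorems in two respects. First,
they assume less: the resolvent of $\Kone$ is only integrable, whereas
\cite{Meliani} requires it to be in $L^q$ with $q>1$, or in $L^2$. Second, for
$\aaa=\bbb$ the $\tau$-dependent constant in \cite[Theorem~1]{Meliani} is said to
be independent of $T$. This is false for general kernels, as
Appendix~\ref{app} shows. We give the dependence explicitly and prove that, for
all the acoustic models in \cite{Meliani}, the constant depends on neither $T$
nor $\tau$.

Section~\ref{sec:models} recalls these models, and Section~\ref{sec:prelim}
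contains two facts about scalar convolutions. Theorem~\ref{thm:wp} in
Section~\ref{sec:wp} establishes well-posedness, and Theorem~\ref{thm:rates} in
Section~\ref{sec:limit} establishes both rates.

\section{Acoustic models with relaxed flux laws}\label{sec:models}

Equation \eqref{eq:main} stems from the law
$\boldsymbol q+\tau^a\Kone*\boldsymbol q_t=-\tau_\theta^b\kappa\,\Ktwo*\nabla\theta_t$
between the heat flux $\boldsymbol q$ and the temperature $\theta$; see
\cite{KN22,Meliani}. Put $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $\beta>0$ and
$g_0=\delta_0$, so that $g_\beta*g_{\beta'}=g_{\beta+\beta'}$, $g_1=1$, and
$g_2(t)=t$. The Maxwell--Cattaneo law and the four laws of Compte and Metzler
\cite{CM} lead to the kernels in Table~\ref{tab}, where $\tK*\Kone=1$ and
$\Ktwo=\rr*\Kone$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
Model & $\Kone$ & $\Ktwo$ & $\tK$\rule{0pt}{2.7ex} & $\rr$ & $a$ & $\alpha$\\
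\hline\hline
MGT      & $\delta_0$     & $g_1$          & $g_1$      & $g_1$           & $1$      & --\\
fMGT I   & $g_{1-\alpha}$ & $g_\alpha$     & $g_\alpha$ & $g_{2\alpha-1}$ & $\alpha$ & $(1/2,1)$\\
fMGT II  & $g_{1-\alpha}$ & $g_{2-\alpha}$ & $g_\alpha$ & $g_1$           & $\alpha$ & $(0,1)$\\
fMGT III & $\delta_0$     & $g_\alpha$     & $g_1$      & $g_\alpha$      & $1$      & $(0,1)$\\
fMGT     & $g_{1-\alpha}$ & $g_1$          & $g_\alpha$ & $g_\alpha$      & $\alpha$ & $(0,1)$\\
\hline
\end{tabular}
\caption{The models considered in \cite{Meliani}.}\label{tab}
\end{table}

From now on $\aaa,\bbb,c>0$, the kernels and data do not depend on $\tau$, and
\[
 \eps=\tau^a\in(0,\bar\eps],\qquad \nu=\delta\tau_\theta^b\ge0 .
\]

\section{Notation and preliminary results}\label{sec:prelim}

Let $T>0$ and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. We
write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
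$L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(0,T)$. We fix an orthonormal
basis $(\phi_j)$ of $L^2(\Omega)$ with $\phi_j\in H_0^1(\Omega)$ and
$-\Delta\phi_j=\lambda_j\phi_j$.

For a finite real measure $\mathfrak K$ on $[0,T]$ we set
$(\mathfrak K*y)(t)=\int_{[0,t]}y(t-s)\,\mathfrak K(\mathrm ds)$. Convolution is
commutative and associative, and
$\|\mathfrak K*y\|_p\le\|\mathfrak K\|_{\mathcal M}\|y\|_p$, where
$\|\cdot\|_{\mathcal M}$ is the total variation. Let
\[
 \W=\{y\in W^{1,1}(0,T): y(0)=0\}=1*L^1(0,T).
\]
If $y\in\W$, then $\mathfrak K*y\in\W$ and $(\mathfrak K*y)'=\mathfrak K*y'$. We
use the approximate identity $\varphi_n=n\mathbf 1_{(0,1/n)}$. The first lemma is
classical \cite[Chapter~2]{GLS}.

\begin{lemma}[Equations of the second kind]\label{lem:volterra}
Let $\kappa>0$ and $N,G\in L^1(0,T)$. Then $\kappa y+N*y=G$ has exactly one
solution $y\in L^1(0,T)$. If $G\in\W$, then $y\in\W$.
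\end{lemma}

\begin{proof}
Choose $\sigma$ with $\int_0^Te^{-\sigma t}|N|\dd t<\kappa$. Then
$y\mapsto(G-N*y)/\kappa$ is a contraction for the norm
$\int_0^Te^{-\sigma t}|y|\dd t$. If $G\in\W$, solve with $G'$ in place of $G$ and
integrate.
\end{proof}

The second lemma is a Cauchy--Schwarz inequality. It is used only for the rate in
the borderline case $\aaa=\bbb$, and even there it is not needed for the kernels
of Table~\ref{tab}. It is in the spirit of Staffans' inequality \cite{Staffans},
and was suggested by the bound $|\arg p(s)|\le|\arg s|$ for positive real
functions \cite{Brune}.

\begin{lemma}\label{lem:CS}
Let $\Ktwo\in L^1(0,T)$ and suppose that
\begin{equation}\label{eq:Q}
 Q_t(y):=\int_0^t(\Ktwo*y')\,y\dd s\ge0\qquad\text{for all }y\in\W,\ t\in[0,T].
\end{equation}
Then, for $y_1,y_2\in\W$ and $t\in[0,T]$,
\[
 |(\Ktwo*y_1*y_2)(t)|\le2\int_0^t\sqrt{Q_s(y_1)\,Q_{t-s}(y_2)}\dd s .
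\]
\end{lemma}

\begin{proof}
Extend $y_i$ and $p_i=\Ktwo*y_i'$ by zero to negative times. Fix $s\in(0,t)$ and
put $m=\max\{s,t-s\}$. For $\zeta\in\mathbb R$ the function
$y(x)=y_1(x-m+s)+\zeta y_2(x-m+t-s)$ lies in $\W$. Since convolution commutes with
delays,
\[
 0\le Q_m(y)=Q_s(y_1)+\zeta B(s)+\zeta^2Q_{t-s}(y_2),
\]
where
\[
 B(s)=\int_0^\infty\big[p_1(s-x)\,y_2(t-s-x)+y_1(s-x)\,p_2(t-s-x)\big]\dd x .
\]
Hence $|B(s)|\le2\sqrt{Q_s(y_1)Q_{t-s}(y_2)}$. The substitution
$(\xi,\eta)=(s-x,\,t-s-x)$ has Jacobian $2$ and turns $\int_0^tB\dd s$ into an
integral over the triangle $\xi,\eta>0$, $\xi+\eta<t$. It gives
\[
 \int_0^tB\dd s=\tfrac12\big(1*p_1*y_2+1*y_1*p_2\big)(t)=(\Ktwo*y_1*y_2)(t).
 \qedhere
\]
\end{proof}

\section{\texorpdfstring{$\tau$}{tau}-uniform well-posedness}\label{sec:wp}

\subsection{Assumptions on the kernels and coefficients}

The following hypotheses are in force throughout.
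\begin{enumerate}
\item[(H1)] $\Kone$ is a finite real measure on $[0,T]$, and $\tK*\Kone=1$ for
 some $\tK\in L^1(0,T)$.
\item[(H2)] $\Ktwo=\rr*\Kone$ for some $\rr\in L^1(0,T)$.
\item[(H3)] $\int_0^t(\Kone*y)\,y\dd s\ge0$ and $\int_0^t(\rr*y)\,y\dd s\ge0$ for
 all $y\in L^2(0,T)$ and $t\le T$.
\item[(H4)] $\Ktwo$ satisfies \eqref{eq:Q}.
\end{enumerate}
They follow from the hypotheses of \cite{Meliani}. Indeed, (H1)--(H3) are
$(\mathcal A_0)$--$(\mathcal A_4)$ there, with $q=1$ allowed. Condition (H4) is
the case $y(0)=0$ of $(\mathcal A_5)$. It also follows from the alternative
$(\mathcal A_5^{\rm alt})$, under which $\Ktwo*y'=\Ktwo(0)y+\Ktwo'*y$ with
$\Ktwo(0)\ge0$ and $\Ktwo'$ positive in the sense of (H3). If $\rr=1$, the second
inequality in (H3) is automatic, and (H4) follows from the first.

The kernels of Table~\ref{tab} satisfy (H1)--(H4). To see this, note that
$g_\beta$ is a positive mixture of the exponentials $e^{-\sigma t}$, $\sigma\ge0$,
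when $0<\beta\le1$. For $v=e^{-\sigma\cdot}*y$ we have $y=v'+\sigma v$, so both
$\int_0^tvy\dd s$ and $\int_0^tv'y\dd s$ are nonnegative. For $1<\beta<2$, use
$g_\beta*y'=g_{\beta-1}*y$.

We consider three cases:
\begin{enumerate}
\item[a)] $\aaa>\bbb$;
\item[b)] $\aaa=\bbb$;
\item[c)] $\rr=1$, and $\frac{\aaa-\bbb}{\aaa}c^2\eps+\nu\ge\underline\delta>0$
 for all $\eps\in(0,\bar\eps]$.
\end{enumerate}
Together they contain all the cases treated in \cite{Meliani}.

\subsection{Weak solutions and the scalar problem}\label{sec:scalar}

Set
\begin{gather*}
 \Y^p=W^{1,p}(0,T;L^2(\Omega))\cap L^p(0,T;H_0^1(\Omega)),\\
 \CC=C^1([0,T];L^2(\Omega))\cap C([0,T];H_0^1(\Omega)),\\
 \X^p=\{\psi\in\Y^p:\ \Kone*\psi_t\in\Y^p,\ (\Kone*\psi_t)(0)=0\}.
\end{gather*}
As in \cite{Meliani}, the initial velocity is zero, so $\Kone*\psi_{tt}$ means
$(\Kone*\psi_t)_t$. Every $\psi\in\X^p$ satisfies $\psi_t=\tK*(\Kone*\psi_{tt})$.
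Thus $\X^p$ is the solution space of \cite{Meliani} with the condition
$\psi_t(0)=0$ built in. Fix data
\[
 \psi_0\in H_0^1(\Omega),\qquad \psi_2\in L^2(\Omega),\qquad
 f\in L^1(0,T;L^2(\Omega)).
\]
A \emph{weak solution} of \eqref{eq:main} is a function $\psi\in\X^2$ with
$\psi(0)=\psi_0$ such that
\begin{multline}\label{eq:weak}
 \int_0^T\Big[-(\eps\Kone*\psi_{tt}+\aaa\psi_t,v_t)
 +c^2(\eps\Kone*\nabla\psi_t+\bbb\nabla\psi,\nabla v)
 -\nu(\Ktwo*\nabla\psi_t,\nabla v_t)\Big]\dd t\\
 =\eps(\psi_2,v(0))+\int_0^T(f,v)\dd t
\end{multline}
for all $v\in H^1(0,T;H_0^1(\Omega))$ with $v(T)=0$. Here
$\Ktwo*\nabla\psi_t=\rr*\nabla(\Kone*\psi_t)$. Our sign for the $\psi_2$ term
corresponds to $(\Kone*\psi_{tt})(0)=\psi_2$. The opposite sign, printed in
\cite{Meliani}, amounts to replacing $\psi_2$ by $-\psi_2$.

Take $v(t)=\phi_j\int_t^T\varphi\dd s$ with $\varphi\in L^2(0,T)$. These functions
span a dense subspace of the test space. Hence $\psi\in\X^2$ is a weak solution if
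and only if each coefficient $u=(\psi,\phi_j)$ solves
\begin{equation}\label{eq:mode}
\begin{gathered}
 w'+\aaa u'+c^2\lambda\,1*(w+\bbb u)+\nu\lambda\,\Ktwo*u'=\eps u_2+1*h,\\
 u\in W^{1,1}(0,T),\qquad u(0)=u_0,\qquad w:=\eps\Kone*u'\in\W,
\end{gathered}
\end{equation}
where $\lambda=\lambda_j$ and $u_0,u_2,h$ are the $j$th coefficients of
$\psi_0,\psi_2,f$. We suppress the index $j$ when it is fixed, and we allow
$\eps=0$ in \eqref{eq:mode}.

\begin{lemma}[Solvability]\label{lem:mode}
For every $\eps\ge0$, problem \eqref{eq:mode} has exactly one solution. It
satisfies $u'\in\W$, $w'=\eps\Kone*u''\in W^{1,1}(0,T)$, $w'(0)=\eps u_2$, and
\begin{equation}\label{eq:ode}
 w''+\aaa u''+c^2\lambda(w+\bbb u)+\nu\lambda\,\Ktwo*u''=h\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
In terms of $y=u'$ the equation is $(\eps\Kone*y)'+\aaa y+M_\eps*y=F$, with
\[
 M_\eps=c^2\lambda(\eps\Kone*1+\bbb g_2)+\nu\lambda\Ktwo,\qquad
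 F=\eps u_2+1*(h-c^2\bbb\lambda u_0).
\]
For $\eps=0$ it is of the second kind, and $F\in\W$. For $\eps>0$, convolution
with $\tK$ gives
\[
 \eps y+(\aaa\tK+\tK*M_\eps)*y=\tK*F=1*\big(F(0)\tK+\tK*F'\big)\in\W,
\]
and this step is reversed by convolving with $\Kone$ and differentiating. In both
cases Lemma~\ref{lem:volterra} gives a unique $y\in L^1(0,T)$, and $y\in\W$. All
terms of \eqref{eq:mode} other than $w'$ and $\eps u_2$ then lie in $\W$, which
proves the remaining claims.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem:energy}
Suppose that either $\eps>0$ and $\bbb\le\gamma\le\aaa$, or $\eps=0$ and
$\gamma=\aaa$. Define
\begin{align*}
 E&=(w'+\gamma u')^2+\gamma(\aaa-\gamma)(u')^2
   +c^2\lambda\big[(w+\bbb u)^2+\bbb(\gamma-\bbb)u^2\big],\\
 R(t)&=\eps|u_2|+c\sqrt{\aaa\bbb\lambda}\,|u_0|+\int_0^t|h|\dd s .
\end{align*}
Then $E(t)+2\gamma\nu\lambda\,Q_t(u')\le R(t)^2$ on $[0,T]$.
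\end{lemma}

For $\eps=0$ we have $w=0$ and $E=\aaa^2(u')^2+\aaa\bbb c^2\lambda u^2$, whatever
the order of $\aaa$ and $\bbb$.

\begin{proof}
Multiplying \eqref{eq:ode} by $w'+\gamma u'$ gives
\begin{equation}\label{eq:identity}
 \tfrac12E'+(\aaa-\gamma)\,u''w'+c^2\lambda(\gamma-\bbb)\,u'w
 +\nu\lambda(\Ktwo*u'')(w'+\gamma u')=h\,(w'+\gamma u').
\end{equation}
The products $u'w$, $(\Ktwo*u'')w'$, and $u''w'$ vanish if $\eps=0$. If $\eps>0$,
they equal
\[
 \eps(\Kone*u')\,u',\qquad \eps^{-1}(\rr*w')\,w',\qquad \eps(\Kone*u'')\,u'',
\]
so their integrals over $(0,t)$ are nonnegative by (H3). For the last one, apply
(H3) to the bounded function $\varphi_n*u''$ and let $n\to\infty$. This is allowed
because $\varphi_n*u''\to u''$ in $L^1$, while $\varphi_n*w'\to w'$ boundedly and
pointwise on $(0,T]$.

We have $E(0)=\eps^2u_2^2+c^2\lambda\bbb\gamma u_0^2\le R(0)^2$ and
$|w'+\gamma u'|\le\sqrt E$. Integrating \eqref{eq:identity} therefore yields
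\[
 E(t)+2\gamma\nu\lambda\,Q_t(u')\le\Phi(t):=R(0)^2+2\int_0^t|h|\sqrt E\dd s .
\]
By (H4), $E\le\Phi$. Thus $\Phi'\le2|h|\sqrt\Phi$, and so $\sqrt\Phi\le R$.
\end{proof}

By Minkowski's inequality, the bounds $R=R_j$ of the individual modes satisfy
\begin{equation}\label{eq:sum}
 \Big(\sum_jR_j(t)^2\Big)^{1/2}\le
 D_\eps(t):=\eps\|\psi_2\|+c\sqrt{\aaa\bbb}\,\|\nabla\psi_0\|
 +\|f\|_{L^1(0,t;L^2(\Omega))}.
\end{equation}

\subsection{Well-posedness in the three cases}

Let $\rho_\eps\in L^1(0,T)$ be the solution of
$\eps\rho_\eps+\aaa\tK*\rho_\eps=\tK$ given by Lemma~\ref{lem:volterra}. The next
theorem corresponds to Theorem~1 and Proposition~2 of \cite{Meliani}.

\begin{theorem}\label{thm:wp}
In each of the cases a), b), c), equation \eqref{eq:main} has exactly one weak
solution $\psi=\psi^{(\tau)}$. Both $\psi$ and $\Kone*\psi_t$ belong to $\CC$, so
that $\psi\in\X^\infty$, and
$(\psi,\psi_t,\Kone*\psi_{tt})|_{t=0}=(\psi_0,0,\psi_2)$. For all $t\in[0,T]$,
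\begin{equation}\label{eq:estimate}
 \|\eps\Kone*\psi_{tt}(t)\|+\|\psi_t(t)\|+\|\eps\Kone*\nabla\psi_t(t)\|
 +\|\nabla\psi(t)\|\le C\,D_\eps(t),
\end{equation}
where
\[
 C=\begin{cases}
 C(\aaa,\bbb,c)&\text{in case a)},\\
 C(\aaa,c)\,(1+\|\rho_\eps\|_{1})&\text{in case b)},\\
 C(\aaa,\bbb,c,\nu,\underline\delta,\bar\eps)&\text{in case c)}.
 \end{cases}
\]
In case c), also
$(c^2\eps^2+\nu\eps)^{1/2}\|\Kone*\nabla\psi_t(t)\|\le CD_\eps(t)$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:mode}. For the rest, it suffices to show
that the solution of \eqref{eq:mode} satisfies
\begin{equation}\label{eq:modebound}
 |w'|+|u'|+\sqrt\lambda\,\big(|w|+|u|\big)\le CR\quad\text{on }[0,T].
\end{equation}
Indeed, since $\sum_jR_j(T)^2<\infty$, the eigenfunction series with coefficients
$u$ and $w$ then converge in $\CC$. Their sums are a function $\psi$ and
$\eps\Kone*\psi_t$. By Section~\ref{sec:scalar}, $\psi$ is a weak solution with
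the stated initial values, and \eqref{eq:sum} gives \eqref{eq:estimate}.

\emph{Case a).} Apply Lemma~\ref{lem:energy} with $\gamma=(\aaa+\bbb)/2$. All four
squares in $E$ have positive coefficients, and \eqref{eq:modebound} follows.

\emph{Case c).} Here $\Ktwo*u'=\eps^{-1}\,1*w$. Hence neither \eqref{eq:mode} nor
$R$ changes if $(c,\bbb,\nu)$ is replaced by $(c_*,\bbb_*,0)$, where
$c_*^2=c^2+\nu/\eps$ and $c_*^2\bbb_*=c^2\bbb$. Moreover,
\[
 \aaa-\bbb_*=\frac{(\aaa-\bbb)c^2\eps+\aaa\nu}{c^2\eps+\nu}
 \ge\mu:=\frac{\aaa\underline\delta}{c^2\bar\eps+\nu}>0,
\]
so we are back in case a). With $\gamma=(\aaa+\bbb_*)/2$,
Lemma~\ref{lem:energy} gives
\[
 (w'+\gamma u')^2+\tfrac14\aaa\mu\,(u')^2+\lambda(c_*w+c_*\bbb_*u)^2
 +\tfrac12c^2\bbb\mu\,\lambda u^2\le R^2 .
\]
As $\gamma\le\aaa$, $c_*\bbb_*\le c\sqrt{\aaa\bbb}$, and $c_*\ge c$, we obtain
\eqref{eq:modebound}. We also obtain $c_*\sqrt\lambda\,|w|\le CR$, which gives the
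last assertion of the theorem.

\emph{Case b).} Put $U=u-u_0$ and $Z=w+\aaa U\in\W$. Lemma~\ref{lem:energy} with
$\gamma=\aaa$ gives
\begin{equation}\label{eq:Z}
 |Z'|\le R,\qquad c\sqrt\lambda\,|Z|\le2R,\qquad
 2\aaa\nu\lambda\,Q_t(u')\le R(t)^2 .
\end{equation}
Since $\eps U+\aaa\tK*U=\tK*Z$, Lemma~\ref{lem:volterra} shows that
$U=\rho_\eps*Z$ and hence $u'=\rho_\eps*Z'$. As $R$ is nondecreasing,
$|u'|\le\|\rho_\eps\|_1R$ and $c\sqrt\lambda\,|U|\le2\|\rho_\eps\|_1R$. Now
$u=u_0+U$ and $w=Z-\aaa U$ give \eqref{eq:modebound}.
\end{proof}

\section{The limit of vanishing relaxation time}\label{sec:limit}

\subsection{The limiting equation}

Following \cite{Meliani}, a weak solution of
$\aaa\psi_{tt}-c^2\bbb\Delta\psi-\nu\Ktwo*\Delta\psi_{tt}=f$ is a function
$\psi\in\Y^2$ with $\psi(0)=\psi_0$ such that
\begin{multline}\label{eq:weaklimit}
 \int_0^T\Big[-\aaa(\psi_t,v_t)+c^2\bbb(\nabla\psi,\nabla v)
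 +\nu(\Ktwo*\nabla\psi,\nabla v_{tt})\Big]\dd t\\
 =\int_0^T\Big[(f,v)-\nu(\Ktwo\nabla\psi_0,\nabla v_t)\Big]\dd t
\end{multline}
for all $v\in H^2(0,T;H_0^1(\Omega))$ with $v(T)=v_t(T)=0$.

\begin{proposition}\label{prop:limit}
For all $\aaa,\bbb>0$ the limiting equation has exactly one weak solution
$\psi^{(0)}$. It belongs to $\CC$, and
$\aaa^2\|\psi^{(0)}_t(t)\|^2+\aaa\bbb c^2\|\nabla\psi^{(0)}(t)\|^2\le D_0(t)^2$.
\end{proposition}

\begin{proof}
Use the test functions of Section~\ref{sec:scalar}, now with
$\varphi\in H^1(0,T)$ and $\varphi(T)=0$. Since $\Ktwo*u\in\W$ has derivative
$\Ktwo u_0+\Ktwo*u'$, an integration by parts shows that \eqref{eq:weaklimit} is
equivalent to \eqref{eq:mode} with $\eps=0$ for every $j$. Apply
Lemmas~\ref{lem:mode} and~\ref{lem:energy} and sum by \eqref{eq:sum}.
\end{proof}

For a fixed mode, let $k\in L^1(0,T)$ be the solution of
\begin{equation}\label{eq:k}
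 \aaa k+M_0*k=1,\qquad M_0=c^2\bbb\lambda g_2+\nu\lambda\Ktwo .
\end{equation}
Then $1*k$ is the fundamental solution: for $\varphi\in L^1(0,T)$, the function
$1*k*\varphi$ solves \eqref{eq:mode} with $\eps=0$, $u_0=0$, and $h=\varphi$.
Lemmas~\ref{lem:mode} and~\ref{lem:energy} give $k*\varphi\in\W$ and
\begin{equation}\label{eq:green}
 \aaa|k*\varphi|\le\|\varphi\|_1,\qquad
 c\sqrt{\aaa\bbb\lambda}\,|1*k*\varphi|\le\|\varphi\|_1,\qquad
 2\aaa\nu\lambda\,Q_t(k*\varphi)\le\|\varphi\|_1^2 .
\end{equation}

\subsection{Convergence rates}

Parts (i) and (ii) of the next theorem contain Theorems~3 and~2 of
\cite{Meliani}, respectively.

\begin{theorem}\label{thm:rates}
\begin{enumerate}
\item[(i)] In each of the cases a), b), c),
\[
 \|1*(\psi^{(\tau)}-\psi^{(0)})\|_{L^\infty(0,T;L^2(\Omega))}
 \le C\tau^a\big(T^2\|\psi_2\|+T\|\Kone\|_{\mathcal M}D_\eps(T)\big),
\]
with $C$ independent of $\tau$, $T$, and the data.
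\item[(ii)] In cases a) and c), and also in case b) if
$\sup_{0<\eps\le\bar\eps}\|\rho_\eps\|_1<\infty$,
\[
 \|\psi^{(\tau)}-\psi^{(0)}\|_{L^\infty(0,T;L^2(\Omega))}=O(\tau^{a/2})
 \qquad\text{as }\tau\searrow0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix a mode. Let $u$ be the coefficient of $\psi^{(\tau)}$ and $e$ that of
$\psi^{(\tau)}-\psi^{(0)}$, and write $U=u-u_0$ and $R=R(T)$. Subtracting the two
versions of \eqref{eq:mode} gives
\[
 \aaa e'+M_0*e'=\eps u_2-w'-c^2\lambda\,1*w .
\]
Convolve with $1*k$, and use \eqref{eq:k}, $w=\eps\Kone*u'$, and
$1*w=\eps\Kone*U$. The result is
\begin{equation}\label{eq:error}
 1*e=\eps\,\big(u_2\,k*g_2-\Kone*J\big),\qquad J:=k*u'+c^2\lambda\,1*k*U .
\end{equation}
By \eqref{eq:green}, $|k*g_2|\le T^2/(2\aaa)$. So (i) follows from \eqref{eq:sum}
once we know that $|J|\le CTR$.

\emph{Cases a) and c).} By \eqref{eq:green} and \eqref{eq:modebound},
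\[
 |J|\le\frac{\|u'\|_1}{\aaa}+\frac{c\sqrt\lambda\,\|U\|_1}{\sqrt{\aaa\bbb}}\le CTR .
\]

\emph{Case b).} Here the constant in \eqref{eq:modebound} may depend on $\eps$, so
we use only \eqref{eq:Z}. Since $\aaa=\bbb$, convolving \eqref{eq:k} with $u'$
gives
\[
 \aaa J=U-\nu\lambda\,\Ktwo*k*u' .
\]
For the first term, multiply $Z=w+\aaa U$ by $u'=U'$ and use (H3):
\[
 \frac\aaa2U(t)^2\le\int_0^tZU'\dd s=\int_0^tZ'(s)\big(U(t)-U(s)\big)\dd s
 \le2TR\,\|U\|_\infty .
\]
Hence $\|U\|_\infty\le4TR/\aaa$. For the second term, apply Lemma~\ref{lem:CS} to
$y_1=k*\varphi_n$ and $y_2=u'$. The bounds on $Q$ in \eqref{eq:green} and
\eqref{eq:Z} give
\[
 \nu\lambda\,|\varphi_n*\Ktwo*k*u'|\le TR/\aaa .
\]
The function $\Ktwo*k*u'$ is continuous, so we may let $n\to\infty$. Thus
$|J|\le5TR/\aaa^2$.

(ii) Extend $\bar\psi=\psi^{(\tau)}-\psi^{(0)}$ by zero to $t<0$. By
Theorem~\ref{thm:wp} and Proposition~\ref{prop:limit}, $\bar\psi$ is Lipschitz
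with values in $L^2(\Omega)$, with a constant $L$ independent of $\tau$. For every
$\ell>0$, therefore,
\[
 \|\bar\psi(t)\|\le\Big\|\frac1\ell\int_{t-\ell}^t\bar\psi\dd s\Big\|+L\ell
 \le\frac2\ell\,\|1*\bar\psi\|_{L^\infty(0,T;L^2(\Omega))}+L\ell .
\]
Take $\ell=\sqrt\eps$ and use (i).
\end{proof}

In the setting of (ii) the solutions are bounded in $\Y^\infty$, so they also
converge to $\psi^{(0)}$ weakly-$*$ in that space.

\begin{corollary}\label{cor}
For every model in Table~\ref{tab} with $\aaa=\bbb$, and every $\alpha$ in the
range listed there, \eqref{eq:estimate} holds with a constant independent of
$\tau$, $\delta$, and $T$. Both rates \eqref{eq:rates} hold for these models.
\end{corollary}

\begin{proof}
In each model $\tK=g_\beta$ with $0<\beta\le1$. The Neumann series
$\rho_\eps=\sum_{n\ge1}(-\aaa)^{n-1}\eps^{-n}g_{n\beta}$ gives
\[
 \aaa\,(1*\rho_\eps)(t)=1-\mathrm E_\beta(-\aaa t^\beta/\eps),\qquad
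 \mathrm E_\beta(x)=\sum_{n\ge0}\frac{x^n}{\Gamma(n\beta+1)} .
\]
For $0<\beta\le1$ the function $x\mapsto\mathrm E_\beta(-x)$ is completely
monotone on $[0,\infty)$ \cite{Pollard}, hence nonnegative and nonincreasing. Thus
$\rho_\eps\ge0$ and $\|\rho_\eps\|_1\le1/\aaa$. Apply Theorems~\ref{thm:wp}
and~\ref{thm:rates}.
\end{proof}

For $\aaa=\bbb$, the rate $O(\tau^{a/2})$ is obtained in \cite{Meliani} for MGT
and fMGT~II only, and the rate $O(\tau^a)$ for fMGT requires $\alpha>1/2$ there.

\begin{remark}[On the case $\aaa=\bbb$]
The original proof of part (i) in this case passes through a $\tau$-uniform bound
in $\Y^2$ \cite[Proposition~1]{Meliani}. Its derivation needs a lower bound for
$\int_0^t(\Kone*y')\,y\dd s$, which is a different condition from (H3). We neither
use nor assert that bound for general kernels. For the kernels of
Table~\ref{tab}, it is contained in Corollary~\ref{cor}.
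\end{remark}

\section*{Conclusion}

The well-posedness of \eqref{eq:main}, that of its second-order limit, and both
convergence rates follow from two scalar identities: the energy identity
\eqref{eq:identity} and the error formula \eqref{eq:error}. The reduction relies
on the equation being linear with constant coefficients. It does not replace the
compactness results of \cite{Meliani} in their application to nonlinear models
\cite{KN23}.

\appendix
\section{Dependence on the final time when
\texorpdfstring{$\aaa=\bbb$}{a=b}}\label{app}

We show that in case b) the constant in \eqref{eq:estimate} cannot always be
chosen independently of $T$, even for fixed $\tau$. Let $\eps=\aaa=\bbb=1$,
$c^2\lambda_1=2$, and $\rr=\Ktwo=0$. Define $\Kone$ by its Laplace transform
\[
 \widehat{\Kone}(s)=\frac{s^2+s+1}{s^2+s+4},\qquad\text{so that}\qquad
 \operatorname{Re}\widehat{\Kone}(i\omega)
 =\frac{(\omega^2-2)^2}{(4-\omega^2)^2+\omega^2}\ge0 .
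\]
This kernel is $\delta_0$ plus an exponentially decaying function, and it
satisfies (H3) by Plancherel's theorem. Its resolvent has the transform
$(s^2+s+4)/(s(s^2+s+1))$ and is bounded. So the hypotheses of
\cite[Theorem~1]{Meliani} hold for every $T$.

Take $\psi_0=0$, $\psi_2=\phi_1$, and $f=0$. Then $\psi=u\phi_1$. By
\eqref{eq:ode}, $z=\Kone*u'+u$ solves $z''+2z=0$ with $z(0)=0$ and $z'(0)=1$.
Since $1+s\widehat{\Kone}(s)=(s+2)(s^2+2)/(s^2+s+4)$, the unique solution $u$ is
given by
\[
 \widehat u(s)=\frac{s^2+s+4}{(s+2)(s^2+2)^2}.
\]
The poles at $\pm i\sqrt2$ are double. Hence $\|\nabla\psi(t)\|$ is unbounded as
$t\to\infty$, while $D_\eps(t)=1$ for all $t$.

\end{document}
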